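\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\br}{\bar r}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Almost optimal logarithmic stability from local data]{Almost optimal logarithmic stability in determining a time-dependent potential in a parabolic equation from an arbitrary part of the boundary}
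\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the recovery of a bounded time-dependent potential in the heat equation when the Dirichlet data and the Neumann measurements are both confined to one arbitrary open part of the boundary. We prove a single logarithmic stability estimate in $H^{-1}$, with any exponent less than one, and we show that it fails for exponents larger than one. No final time data are used, and the potentials are not assumed to be known near the boundary. This improves the double logarithmic estimate of Choulli and Kian, which requires inputs on about one half of the boundary and measurements on the other half. The proof rests on a Carleman inequality for a pair of heat operators acting in two sets of variables.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set whose boundary $\Gamma$ is of class $C^2$. We fix $T>0$ and write $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. To a complex-valued potential $q\in L^\infty(Q)$ we attach the problem
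\begin{equation}\label{ibvp}
(\pd_t-\Delta+q)u=0\ \text{ in }Q,\qquad u(\cdot,0)=0,\qquad u_{|\Sigma}=h,
\end{equation}
and the Dirichlet-to-Neumann (DtN) map $\Lambda_q:h\mapsto\pd_\nu u$.

We recall the following facts from \cite[Propositions 2.3 and 2.4]{CK}. For $h\in H^{-\frac12,-\frac14}(\Sigma)$, problem \eqref{ibvp} has a unique transposition solution $u\in L^2(Q)$, and $h\mapsto u$ is bounded, uniformly for $q$ in bounded sets. The difference $\Lambda_{q_1}-\Lambda_{q_2}$ is bounded from $H^{-\frac12,-\frac14}(\Sigma)$ into $H^{\frac12,\frac14}(\Sigma)$. Moreover,
\begin{equation}\label{aless}
\langle(\Lambda_{q_1}-\Lambda_{q_2})u_{|\Sigma},v_{|\Sigma}\rangle=\int_Q(q_1-q_2)uv\,dxdt
\end{equation}
whenever $u$ solves \eqref{ibvp} with $q=q_2$, while $(-\pd_t-\Delta+q_1)v=0$ and $v(\cdot,T)=0$.

Let $\Gamma_0$ be any nonempty open subset of $\Gamma$ and $\Sigma_0=\Gamma_0\times(0,T)$. The local DtN map is $\Lambda_q^0h=(\Lambda_qh)_{|\Sigma_0}$, where $h\in L^2(\Sigma_0)$ is extended by zero. For $\alpha>0$, put
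\[
\Psi_\alpha(\gamma)=\left[\ln(2+1/\gamma)\right]^{-\alpha}\quad(\gamma>0),\qquad\Psi_\alpha(0)=0.
\]

\begin{Thm}\label{main}
Let $m>0$ and $0<\alpha<1$. There is a constant $C$, depending only on $\Omega$, $\Gamma_0$, $T$, $m$ and $\alpha$, such that
\begin{equation}\label{stab}
\|q_1-q_2\|_{H^{-1}(Q)}\le C\,\Psi_\alpha\left(\|\Lambda^0_{q_1}-\Lambda^0_{q_2}\|\right)
\end{equation}
for all $q_1,q_2$ with $\|q_j\|_{L^\infty(Q)}\le m$. The norm on the right is that of $\mathscr B(L^2(\Sigma_0))$.
\end{Thm}

The range of exponents is the best possible, except perhaps for its endpoint.

\begin{Thm}\label{opt}
Let $m>0$. In each of the following statements, $c,C>0$ are independent of the integer $j\ge1$.

\noindent{\rm(i)} For every $\Omega$, there are complex-valued $q_j\in C_0^\infty(\Omega)$ with $|q_j|\le m$ and $\|q_j\|_{H^{-1}(Q)}\ge c/j$, such that the norm of $\Lambda_{q_j}-\Lambda_0$ in $\mathscr B(H^{-\frac12,-\frac14}(\Sigma);H^{\frac12,\frac14}(\Sigma))$ is at most $Ce^{-cj}$.

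\noindent{\rm(ii)} Suppose that the part of $\Omega$ in the slab $\{|x^1|<2\}$ is a cylinder $(-2,2)\times\Omega'$, and that $\Gamma_0$ does not meet this slab. Then there are real-valued time-independent $q_j$ with $|q_j|\le m$, $\|q_j\|_{H^{-1}(Q)}\ge c/j$ and $\|\Lambda^0_{q_j}-\Lambda^0_{-q_j}\|\le Ce^{-cj}$.
\end{Thm}

Thus \eqref{stab} is false for $\alpha>1$, even with full data, and restricting Theorem \ref{main} to real potentials does not change this threshold.

The closest earlier work is that of Choulli and Kian \cite{CK}, whose statements we quote from the arXiv version. For the same class of potentials and the same norm, they obtained the modulus $|\ln|\ln\gamma||^{-s}$, for some $s\in(0,1/2)$. Their inputs are supported near the face $\{\nu\cdot\omega_0\ge0\}$ and their measurements are taken near the face $\{\nu\cdot\omega_0\le0\}$, where $\omega_0$ is a fixed direction. These two neighborhoods overlap, and their operator norm dominates ours. Taking $\Gamma_0$ in the overlap, we see that Theorem \ref{main} removes one logarithm from \cite[Theorem 1.2]{CK} while using much less data. It also improves the full data estimate \cite[Theorem 1.1]{CK}, in which the exponent is less than $\frac1{4(n+3)}$.

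Stability for arbitrary input and observation sets is stated as an open problem in \cite{CK}. Theorem \ref{main} solves it whenever the two sets intersect. We do not settle the endpoint $\alpha=1$, and we do not treat disjoint sets. For the latter even uniqueness can fail, at least in domains with edges. Indeed, in $(0,1)\times\Omega'$ separation of variables shows that $q(x^1)$ and $q(1-x^1)$ produce the same flux at one end from data at the other end (compare \cite{DKN}).

Let us mention other related results. Uniqueness for time-dependent potentials, with full data including the final time, goes back to Isakov \cite{Is}. Time-independent coefficients can be recovered from local data by spectral methods \cite{CaK}. Iterated logarithmic estimates with data on large parts of the boundary were proved for convection-diffusion equations by Senapati and Vashisth \cite{SV}, for systems by Bhardwaj and Kumar \cite{BK}, and on manifolds by Zheng, Duan and Jing \cite{ZDJ}. Bellassoued and Ben Fraj \cite{BB} obtained stability from an arbitrary observation set for coefficients known near the boundary. Feizmohammadi, Kian and Uhlmann \cite{FKU} proved injectivity of the linearization of $q\mapsto\Lambda_q^0$ at $q=0$, for perturbations vanishing near $t=0$ and $t=T$. We know of no earlier stability estimate under the assumptions of Theorem \ref{main}.

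In the elliptic case, uniqueness from an arbitrary boundary patch was recently proved in \cite{OA} and extended in \cite{CFKU}; another proof for isotropic conductivities is given in \cite{FK}. The arguments of \cite{OA,CFKU} continue a kernel which solves one equation in each of two variables, using the convexity of a function of two points. We share this point of view, but we use none of their results.

Our proof replaces products of complex geometric optics solutions by kernels $W(x,t,y,s)$ solving the backward equation in $(x,t)$ and the forward equation in $(y,s)$. Given a large parameter $\rho$, we approximate a function of $H_0^1(Q)$, with error $O(\rho^{-\alpha})$, by the diagonal values of such kernels, at a cost $e^{C\rho}$ in the data. The kernels are produced by H\"ormander's $L^2$ method for the $\bar\pd$ complex \cite{Ho}, applied to two commuting heat operators. The main point is the choice of the weight. It is built from a Gaussian, as in \cite{Es}, and from a function of the type used by Fursikov and Imanuvilov \cite{FI}.

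The weight is constructed in Section 2, and the Carleman inequality is proved in Section 3. Section 4 contains the construction of the kernels. Theorems \ref{main} and \ref{opt} are proved in Sections 5 and 6. A commutator computation and a density argument are deferred to two appendices.

\section{The weight function}

By deforming $\Gamma$ outwards inside $\Gamma_0$, we get a bounded $C^2$ domain $\cO\supset\Omega$ such that $\Gamma\cap\cO\subset\Gamma_0$ and $\cO\setminus\overline\Omega$ contains a ball $B(x_*,10b)$. We write $B_i=B(x_*,ib)$ and extend $q_1,q_2$ by zero to $\cO\times\R$. For $i\ge1$, $\chi_i:\R\to[0,1]$ is a smooth nonincreasing function, equal to $1$ on $(-\infty,i]$ and to $0$ on $[i+1,\infty)$.

In Sections 2 to 4 we fix $x_0\in\overline\Omega$ and $\eps\in(0,1/20)$.

\begin{lem}\label{psi}
There are $\psi\in C^2(\R^n)$, constants $R,C_0,C>0$, balls $\omega\Subset\omega_1\subset B_1$ centered at $x_*$, and a neighborhood $\cU$ of $x_0$ disjoint from $B_3$, such that the following holds with $X=\overline\cO\setminus\overline\omega$ and $\xi=\nabla\psi$.

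\noindent{\rm(a)} The function $\psi$ is comparable to $\dist(\cdot,\pd\cO)$ in $\cU\cap\cO$. We have $\psi>-1/2$ everywhere, $\psi\le0$ on $\pd\cO$, $2\psi\le R-2$ in $\overline\cO\setminus B_1$, and $\psi\ge R+2$ in $\omega_1$.

\noindent{\rm(b)} In $X$ we have $|\xi|\le1+C\max(\psi,0)$, and $|\xi|\ge1$ where $\psi\ge0$.

\noindent{\rm(c)} At points of $X$ where $|\xi|\ge1/20$, the Hessian form satisfies
\[
\psi''(\zeta)\ge C_0|\xi|\left(16|\xi|^{-2}(\xi\cdot\zeta)^2-|\zeta|^2\right)+|\zeta|^2,\qquad\zeta\in\R^n.
\]
If such a point lies on $\pd\cO$, then $\xi\cdot\nu\le-0.95|\xi|$.
\end{lem}

\begin{proof}
Take a small $C^2$ domain $\cO'\subset\cO$ which coincides with $\cO$ near $x_0$, and whose closure is diffeomorphic to the closed unit ball, with center different from $x_0$. After applying a diffeomorphism compactly supported in the connected set $\cO\setminus\{x_0\}$, we may assume that the center is $x_*$. Let $\phi_0$ be the pullback of $1-|x|^2$, and let $\phi_1$ be the signed distance to $\pd\cO'$, positive inside. For $\theta$ small and $K_0$ large, the function
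\[
\phi=\chi_1(\phi_1/\theta)\phi_1+(1-\chi_1(\phi_1/\theta))K_0\phi_0
\]
satisfies $\nabla\phi\cdot\nabla\phi_1>0$ where $\phi_1\le2\theta$. Hence $x_*$ is its only critical point in $\overline{\cO'}$. Extend $\phi$ to a $C^2$ function, negative outside $\overline{\cO'}$ and equal to $\phi_1$ near $\pd\cO'$. Let $c_1>0$ be its maximum on $\overline\cO\setminus B_1$, and choose $\omega\Subset\omega_1$ so that $\phi>c_1$ on $\overline{\omega_1}$.

Put $\psi=(e^{K\phi}-1)/K$ and $R=e^{Kc_1}$. Since $\xi=e^{K\phi}\nabla\phi$, and $|\nabla\phi|=1$ near $\pd\cO'$, (a) and (b) hold for large $K$. At the points considered in (c) we have $\phi\ge-C/K$, so $|\nabla\phi|$ is bounded below independently of $K$. The Hessian bound then follows from $\psi''=e^{K\phi}(K\nabla\phi\otimes\nabla\phi+\phi'')$. Finally, $\phi\le0$ outside $\cO$. By Taylor's formula, on $\pd\cO$ both $\pd_\nu\phi$ and the length of the tangential gradient of $\phi$ are therefore at most $C|\phi|^{1/2}$. At the points in question, $|\phi|\le C/K$ and $|\nabla\phi|=1$. This gives the last assertion.
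\end{proof}

Let $\rho$ be a large parameter and set
\[
d=\rho^{-2/3},\qquad\lambda_0=d^{-2}\ln\rho.
\]
From now on $\psi$ denotes the convolution of the above function with an even mollifier at scale $d$. This changes $\psi$, $\nabla\psi$ and $\psi''$ by $O(d^2)$, $O(d)$ and $o(1)$, and the derivatives of order $i\ge2$ are $O(d^{2-i})$. In particular, (c) remains true where $|\xi|\ge1/10$, without the last term $|\zeta|^2$ and with $0.9$ in place of $0.95$.

We shall choose parameters $\kappa$, $\eta$, $\eta_0$, $k$, in this order, and then take $\rho$ large. The constants $c,C$ never depend on $\rho$. They are also independent of $\eta_0$ and $k$ until we say otherwise, whereas $C_k$ may depend on $k$. The symbol $o(\cdot)$ refers to $\rho\to\infty$ with all other parameters fixed, uniformly in the variables.

Let $k\ge4$, $1.3<\kappa<4/3$ and $f(w)=w^{1+2\eps}(R-w)^{-k}$ for $0<w<R$. Differentiating $\ln f$ twice, we find
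\begin{equation}\label{f}
\frac f{f'}\le\min\Big(\frac w{1+2\eps},\frac Rk\Big),\qquad\eps\le\frac{ff''}{f'^2}\le2.
\end{equation}
For $r,\tau>0$ define
\[
G(r,\tau)=\min_{0<w<R}\Big\{\rho^2\tau^{1+\eps}f(w)+\frac{(r-w)^2}{2\kappa\tau}\Big\}.
\]
The minimizer $w$ is unique and smooth in $(r,\tau)$. With the notation
\[
g=G_r,\qquad\ell=G/g,\qquad A=\rho^2\tau^\eps f(w),
\]
we have
\begin{equation}\label{G}
\begin{gathered}
r=w+\kappa\tau g,\qquad g=\tau Af'/f,\qquad\ell=f/f'+\kappa\tau g/2\le r,\\
G=\tau(A+\kappa g^2/2),\qquad G_\tau=(1+\eps)A-\kappa g^2/2.
\end{gathered}
\end{equation}
We write $G''(\dot r,\delta)=G_{rr}\dot r^2+2G_{r\tau}\dot r\delta+G_{\tau\tau}\delta^2$.

\begin{lem}\label{prof}
One can fix $\kappa$, depending only on $\eps$, so that the following holds.

\noindent{\rm(i)} We have $g^2+|G_\tau|\le CG/\tau$, $|g_\tau|\le2g/\tau$ and $G_{rr}\asymp G\ell^{-2}\le C/\tau$. Moreover, $|\pd_r^iG|\le C_kG\ell^{-i}$ for $i\le4$, and $|\pd_\tau G_{rr}|\le C_kG\ell^{-2}/\tau$.

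\noindent{\rm(ii)} We have $-CA\delta^2/\tau\le G''(\dot r,\delta)\le C(\dot r^2/\tau+G\delta^2/\tau^2)$ and
\begin{equation}\label{conv}
G''(\dot r,\delta)-\frac{2g}\tau\dot r\delta+\frac{4g^2}\tau\delta^2\ge cG\Big(\frac{\dot r^2}{\ell^2}+\frac{\delta^2}{\tau^2}\Big).
\end{equation}

\noindent{\rm(iii)} If $a_0=r/4\tau$, then $G_\tau+g^2-2ga_0\le(1-c)a_0^2$.

\noindent{\rm(iv)} If $r\ge d$, then $\ell^{-2}=o(\lambda_0+(1+G)/\tau)$.
\end{lem}

\begin{proof}
(i) The first bound follows from \eqref{G}. Put $l=f/f'$ and $N=\kappa\tau gf''/f'$, so that $1+N\asymp\ell/l$. Differentiating $r=w+\kappa\rho^2\tau^{2+\eps}f'(w)$ gives
\[
w_r=\frac1{1+N},\quad w_\tau=-\frac{(2+\eps)\kappa g}{1+N},\quad g_r=\frac g{f'/f''+\kappa\tau g},\quad g_\tau=\frac g\tau\,\frac{1+\eps-N}{1+N}.
\]
This proves the bounds on $g_\tau$ and $G_{rr}$. It also shows that $|w_r|\le Cl/\ell$ and $|w_\tau|\le Cl/\tau$. As $|f^{(i)}|\le C_kfl^{-i}$, each further differentiation in $r$ or $\tau$ costs a factor $C_k/\ell$ or $C_k/\tau$.

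(ii) The form $G''(\dot r,\delta)$ is the minimum over $\dot w\in\R$ of
\[
\frac A\tau\left(\theta u_1^2+2(1+\eps)u_1\delta+\eps(1+\eps)\delta^2\right)+\frac{u_2^2}{\kappa\tau},
\]
where $\theta=ff''/f'^2$, $u_1=\tau\dot w/l$ and $u_2=\dot r-\dot w-\kappa g\delta$. The lower bound follows from $\theta\ge\eps$, and the upper bound by taking $\dot w=0$. At the minimizing $\dot w$, the left side of \eqref{conv} equals
\[
\frac A\tau\left(\theta u_1^2+2\eps u_1\delta+\eps(1+\eps)\delta^2\right)+\frac1\tau\Big(\frac{u_2^2}\kappa-2u_2g\delta+(4-2\kappa)g^2\delta^2\Big).
\]
The brackets are positive definite in $(u_1,\delta)$ and $(u_2,g\delta)$, because $\theta\ge\eps$ and $\kappa<4/3$. Since $G\ell^{-2}\dot w^2\le Au_1^2/\tau$ and $G\ell^{-2}\le C/\tau$, we obtain \eqref{conv}.

(iii) Let $u=g/a_0\in[0,4/\kappa]$. By \eqref{f} and \eqref{G}, $(1+2\eps)A\le g(4a_0-\kappa g)$. Hence
\[
\frac{G_\tau+g^2-2ga_0}{a_0^2}-1\le-(1-u)^2-\frac\eps{1+2\eps}u(4-\kappa u)+\Big(2-\frac{3\kappa}2\Big)u^2.
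\]
For $\kappa=4/3$ the right side is negative on $[0,4/\kappa]$. By continuity the same holds for $\kappa$ close to $4/3$.

(iv) If $w\le R/2$, then $\ell^{-1}\le C_k/r\le C_k/d$. If $w\ge R/2$, then $\ell^{-1}\le C_k/(R-w)$, while $A+1/\tau\ge(\rho^2f(w))^{1/(1+\eps)}\ge\rho(R-w)^{-2}/C_k$.
\end{proof}

We multiply $G$ by $1-\chi_1(2r/d)$ and extend it by zero to $r\le0$, keeping the notation $G$ and $g=G_r$. Nothing changes for $r\ge d$. Since $G/\tau\le\min(\rho^2\tau^\eps f(r),r^2/\tau^2)$ for $0<r<R$, we have
\begin{equation}\label{smallr}
g^2+|G_\tau|+G/\tau=o(\lambda_0)\quad\text{and}\quad\tau g\le Cd\qquad\text{for }r\le5d.
\end{equation}
The bound $g^2+|G_\tau|\le CG/\tau$ holds for all $r$, up to an additive term $o(\lambda_0)$.

We now double the variables. For $(x,t,y,s)\in(X\times\R)^2$, put
\[
\tau=t-s+\rho^{-3},\quad z=x-y,\quad a=\frac z{4\tau},\quad r=\psi(x)+\psi(y),\quad\br=(r^2+d^2)^{1/2},
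\]
and let $\cX$ be the part of $(X\times\R)^2$ where $\tau>0$. We also write $x_1=x$, $x_2=y$, $\pd_1=\pd_t$, $\pd_2=-\pd_s$, $\nabla_j=\nabla_{x_j}$, $\Delta_j=\Delta_{x_j}$, $\nabla=(\nabla_1,\nabla_2)$ and $\xi_j=\nabla\psi(x_j)$. The weight is
\begin{equation}\label{Phi}
\Phi=\frac{|z|^2}{8\tau}+G(r,\tau)+\Big(\frac n4-\eps\Big)\ln\tau+\frac{\rho^{-6}}{\tau^2}-\int_{t-\tau}^t\lambda(t')\,dt',
\end{equation}
where $\lambda(t)=\lambda_0+\rho^6(e^{-t/d}+e^{(t-T)/d})$. The last term of $\Phi$ suppresses the times outside $(0,T)$, for which there are no data.

We have $\nabla_1\Phi=a+g\xi_1$, $\nabla_2\Phi=-a+g\xi_2$ and
\begin{equation}\label{Ej}
E_j:=|\nabla_j\Phi|^2+\pd_j\Phi=H_j+\frac{n/4-\eps}\tau-\lambda_j,\qquad H_j:=|\nabla_j\Phi|^2-2|a|^2+G_\tau,
\end{equation}
where $\lambda_1=\lambda(t)+2\rho^{-6}\tau^{-3}$ and $\lambda_2=\lambda(t-\tau)+2\rho^{-6}\tau^{-3}$. Finally, define $\mu>0$ by
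\[
\mu^2=|a|^2+\frac{1+G}\tau+\lambda_0.
\]
Then $|\nabla\Phi|\le C\mu$ and $d^{-1}=o(\mu)$. For $r\ge d$ we also have $\ell^{-1}=o(\mu)$.

\begin{lem}\label{wall}
There is $\eta>0$ with the following property, for all small $\eta_0>0$ and large $\rho$. If $r\ge d$, $\tau g\le5\eta_0$ and $\psi(x_j)\le5\eta r$, then $E_j\le-c\mu^2$.
\end{lem}

\begin{proof}
Take $j=1$. As $\psi(y)-\psi(x)\ge(1-10\eta)r$, we have $|z|\ge cr$. Therefore $a_0^2+G/\tau\le C|a|^2$ and $1/\tau\le C|a|/d=o(\mu^2)$. It is thus enough to show that
\[
H_1=-|a|^2+2g\,a\cdot\xi_1+g^2|\xi_1|^2+G_\tau\le-c|a|^2.
\]
Suppose first that $|z|\le\eta$. Taylor's formula and Lemma \ref{psi}(b) give $a\cdot\xi_1\le-a_0+C\eta|a|$ and $|\xi_1|\le1+C\eta$. In particular $a_0\le(1+C\eta)|a|$. By Lemma \ref{prof}(iii), $H_1\le-|a|^2+(1-c)a_0^2+C\eta|a|^2$, which suffices if $\eta$ is small.

If $|z|\ge\eta$, then $g^2+|G_\tau|\le Cg\ell/\tau\le C\eta_0\eta^{-2}|a|^2$, which suffices if $\eta_0$ is small.
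\end{proof}

\section{A Carleman inequality in two sets of variables}

Norms, scalar products and integrals are taken over $\cX$ unless otherwise indicated. Let $\sT$ be the space of compactly supported functions on $\cX$ which have one time derivative and two space derivatives in $L^2$, and which vanish when $x$ or $y$ belongs to $\pd\cO$. Their supports may meet $\{x_j\in\pd\cO\}$. Put
\[
D_j=\nabla_j-\nabla_j\Phi,\qquad L_j=e^\Phi(\pd_j-\Delta_j)e^{-\Phi}=\pd_j-\pd_j\Phi-D_j^2,\qquad\cL_j=L_j+\overline{q_j},
\]
where $q_1=q_1(x,t)$ and $q_2=q_2(y,s)$. Stars on these operators denote formal adjoints.

Fix a smooth positive function $\vartheta$ on $X$, equal to $1$ outside $\omega_1$ and to $\dist(\cdot,\omega)^2$ near $\omega$, and let $\vartheta_j=\vartheta(x_j)$. For $F=(F_1,F_2)\in\sT^2$, set
\[
\cN(F)=\|\cL_1F_1+\cL_2F_2\|^2+\Big\|\frac{\vartheta_2}{\vartheta_1}\cL_2^*F_1-\frac{\vartheta_1}{\vartheta_2}\cL_1^*F_2\Big\|^2.
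\]
The factors $\vartheta_j$ are needed only for the density argument of Appendix B.

\begin{Thm}\label{carl}
For a suitable choice of $\eta_0$ and $k$, there are $C$ and $\rho_0$ such that
\begin{equation}\label{carlest}
\int\mu^2\br^{-2}|F|^2\le C\cN(F)
\end{equation}
for all $F\in\sT^2$, all $\rho\ge\rho_0$ and all $q_1,q_2$ bounded by $m$.
\end{Thm}

We first collect some identities for real-valued functions of $\sT$. Write
\[
\cE_j(U)=|\nabla_jU|^2+(\mu^2+\lambda_j)U^2,\qquad\cE=\cE_1+\cE_2,\qquad\cE(F)=\cE(F_1)+\cE(F_2).
\]
For a smooth $M=M(x,y,\tau)\ge0$, integration by parts gives
\begin{equation}\label{en}
(L_j^*U,MU)=\int M(|\nabla_jU|^2-E_jU^2)+\tfrac12M_\tau U^2+U\nabla_jM\cdot(\nabla_jU+U\nabla_j\Phi).
\end{equation}
The same holds for $L_j$, with the signs of $M_\tau$ and of the last $\nabla_j\Phi$ reversed.

Expanding $\int M|\nabla_jU+(-1)^{j-1}aU|^2\ge0$, we get
\[
\int M\Big(|\nabla_jU|^2+\Big(|a|^2-\frac n{4\tau}\Big)U^2\Big)\ge-\int|\nabla M||a|U^2.
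\]
We multiply this by $1-\eps/n$, and use $H_j\le-(1-\frac\eps{2n})|a|^2+CG/\tau+o(\lambda_0)$. It follows that
\begin{equation}\label{osc}
\int M(|\nabla_jU|^2-E_jU^2)\ge c\int M\cE_j(U)-C\int\Big(\frac{MG}\tau+\mu|\nabla M|\Big)U^2.
\end{equation}
In particular, if $|\nabla M|=o(\mu M)$ on the support of $U$, then
\begin{equation}\label{en2}
\int M\cE(U)\le C\sum_j\|L_j^*U\|\,\|MU\|+C\int\Big(\frac{MG}\tau+|M_\tau|\Big)U^2.
\end{equation}

To $F=(F_1,F_2)$ we associate $\dot x_j=-2D_jF_j$, the vector $Z=Z_F=\sum_j(F_j\pd_j+\dot x_j\cdot\nabla_j)$, and
\begin{equation}\label{B}
\cB(F)=2\Phi''(Z)-4\sum_jF_j\,Z(\Delta_j\Phi)+\sum_{i,j}\left(2\Delta_i\Delta_j\Phi-8|\nabla_i\nabla_j\Phi|^2\right)F_iF_j.
\end{equation}
Here $\Phi''$ is the Hessian form in all the variables, and matrices carry the Hilbert--Schmidt norm. Put $\cB_1(U)=\cB(U,0)$ and $\cB_2(U)=\cB(0,U)$. We show in Appendix A that
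\begin{gather}
\|L_jU\|^2=\|L_j^*U\|^2+\int\cB_j(U)-4\int_{x_j\in\pd\cO}(\nu\cdot\nabla_j\Phi)|\nabla_jU|^2,\label{B1}\\
2(L_1F_1,L_2F_2)-2(L_2^*F_1,L_1^*F_2)=\int\cB(F)-\cB_1(F_1)-\cB_2(F_2).\label{B2}
\end{gather}
With the notation
\[
\delta=F_1+F_2,\quad\sigma=F_1-F_2,\quad\dot r=\xi_1\cdot\dot x_1+\xi_2\cdot\dot x_2,\quad V=\tfrac12(\dot x_1-\dot x_2)-2a\delta,
\]
we have
\begin{equation}\label{hess}
\Phi''(Z)=\frac{|V|^2}\tau+G''(\dot r,\delta)+g\sum_j\psi''(x_j)(\dot x_j)+\Big(\frac{\eps-n/4}{\tau^2}+\frac{6\rho^{-6}}{\tau^4}\Big)\delta^2+\cR,
\end{equation}
where $\cR=\lambda'(t-\tau)F_2^2-\lambda'(t)F_1^2$.

We treat separately the regions where $\tau g$ is small and where it is not. Let
\[
\cN_0(F)=\int_{\tau g\le5\eta_0}|L_1F_1+L_2F_2|^2+|L_2^*F_1-L_1^*F_2|^2.
\]

\begin{lem}\label{near}
Let $\eta_0$ and $1/k$ be small enough, and let $\rho$ be large. If $F\in\sT^2$ is real and supported where $\tau g\le4\eta_0$, $r\ge d$ and $\min_j\psi(x_j)\ge\eta r$, then
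\[
J:=\int(G\ell^{-2}+r^{-2})\,\cE(F)\le C\cN_0(F).
\]
\end{lem}

\begin{proof}
Put $M=G\ell^{-2}$, so that $g=\ell M$ and $g^2=MG$. The support of $F$ does not meet $\{x_j\in\pd\cO\}$. On this support,
\[
\ell\le C(\eta_0+k^{-1}),\quad M=o(\mu^2),\quad|\nabla M|=o(\mu M),\quad|\xi_j|\ge1-Cd,\quad|\xi_1-\xi_2|\le C\tau|a|.
\]
We call a quantity \emph{negligible} if it is bounded by $(C(\eta_0+k^{-1})+o(1))J$. Thus the integrals of terms $O(g\cE(F))$ and $o(M\cE(F))$ are negligible. Each integral relation below is understood up to a negligible quantity.

\smallskip
\emph{Step 1: the lower order terms.} By Lemma \ref{prof}(i) and (iv), we have $\Delta_i\Delta_j\Phi=o(\mu^2M)$ and
\begin{gather*}
\Big|Z(\Delta_j\Phi)+\frac{n\delta}{4\tau^2}\Big|\le C_k\frac{M|\delta|}\tau+o(\mu M)\cE(F)^{1/2},\\
|\nabla_i\nabla_j\Phi|^2=\frac n{16\tau^2}+(-1)^{i+j}\frac{G_{rr}|\xi_1|^2}{2\tau}+O(g/\tau)+o(\mu^2M).
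\end{gather*}
Moreover, $C_kM|\delta||F|/\tau\le\eps\delta^2/\tau^2+o(\mu^2M)|F|^2$. In \eqref{B}, the multiples of $\delta^2/\tau^2$ have total coefficient $2\eps-\frac n2+n-\frac n2=2\eps$. Therefore
\begin{equation}\label{s1}
\int\cB(F)\ge\int\frac2\tau|V|^2+2G''(\dot r,\delta)+\frac{\eps\delta^2}{\tau^2}-\frac4\tau G_{rr}|\xi_1|^2\sigma^2+2\cR.
\end{equation}

\smallskip
\emph{Step 2: completing a square.} We have $(\dot x_1+\dot x_2)\delta+(\dot x_1-\dot x_2)\sigma=2\sum_jF_j\dot x_j$. This gives the pointwise identity
\[
(\dot x_1+\dot x_2)\delta=-2V\sigma+\sum_j\left(4g\xi_jF_j^2-2\nabla_j(F_j^2)\right).
\]
Take its scalar product with $4g\xi_1/\tau$ and integrate by parts. Replacing $\xi_2$ by $\xi_1$ causes only negligible errors, so
\[
\int\frac{4g}\tau\dot r\delta=\int-\frac{8g}\tau\sigma\,\xi_1\cdot V+\frac{4G_{rr}+8g^2}\tau|\xi_1|^2(\sigma^2+\delta^2).
\]
We add the right side to \eqref{s1} and subtract the left side. The terms in $G_{rr}\sigma^2$ cancel. With $V'=V-2g\sigma\xi_1$, we find
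\[
\int\cB(F)\ge\int\frac2\tau|V'|^2+2\Big(G''(\dot r,\delta)-\frac{2g}\tau\dot r\delta+\frac{4g^2}\tau|\xi_1|^2\delta^2\Big)+\frac{\eps\delta^2}{\tau^2}+2\cR.
\]
By \eqref{B1} and \eqref{B2}, $\cN_0(F)=\sum_{i,j}\|L_i^*F_j\|^2+\int\cB(F)$. Hence \eqref{conv} yields
\begin{equation}\label{I}
I:=\sum_{i,j}\|L_i^*F_j\|^2+\int\frac{|V'|^2}\tau+M\dot r^2+\frac{1+G}{\tau^2}\delta^2\le C\cN_0(F)+C\int|\cR|.
\end{equation}

\smallskip
\emph{Step 3: $I$ controls $J$.} By \eqref{en2} with the multiplier $1/\tau$,
\begin{equation}\label{del}
\int\tau^{-1}\cE(\delta)\le CI.
\end{equation}
Write $F=(U,\delta-U)$ and $Y=\xi_1\cdot\nabla_1-\xi_2\cdot\nabla_2$. Up to terms $O(\cE(\delta)^{1/2})$,
\[
\dot r=-2(YU-U\,Y\Phi),\qquad V'=-\left(\nabla_1+\nabla_2+g(3\xi_1-\xi_2)\right)U.
\]
Now $(YU-U\,Y\Phi)^2\ge-Y\Phi\;Y(U^2)$, and
\[
Y^2\Phi=\frac{|\xi_1+\xi_2|^2}{4\tau}+G_{rr}(Yr)^2+O(\mu)\ge\frac1{2\tau}-C\mu.
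\]
We multiply the first of these inequalities by $M$ and integrate by parts. In view of \eqref{del} and $M\le C/\tau$, this gives $\int MU^2/\tau\le CI$.

Next, we take the scalar product of the formula for $V'$ with $-gU\xi_1/\tau$ and integrate by parts. By the Cauchy--Schwarz inequality,
\[
\int g^2U^2/\tau\le CI+C\int MU^2/\tau\le CI.
\]
Since $|F|^2\le C(U^2+\delta^2)$, we conclude that $\int M(1+G)|F|^2/\tau\le CI$. We now apply \eqref{en2} to $F_1$ and $F_2$ with the multiplier $M+r^{-2}$. Using $Gr^{-2}\le M$ and $|M_\tau|\le CM/\tau$, we get $J\le CI$.

\smallskip
\emph{Step 4: the term $\cR$.} Let $M_d=\tau/(d(d+\tau))$. By \eqref{en2} and $d^{-2}=o(\lambda_0)$,
\[
\int M_d\cE(F)\le CI^{1/2}d^{-1}\|F\|+Cd^{-2}\int(1+G)|F|^2=o(I+J).
\]
Since $|\lambda'|\le\lambda/d$ and $|\lambda''|\le\lambda/d^2$,
\[
|\cR|\le C\frac{\lambda_1+\lambda_2}d\Big(|F||\delta|+\min\Big(1,\frac\tau d\Big)|F|^2\Big)\le C(\lambda_1+\lambda_2)\Big(\Big(\frac{M_d}\tau\Big)^{1/2}|F||\delta|+M_d|F|^2\Big).
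\]
Together with \eqref{del}, this shows that $\int|\cR|=o(I+J)$.

Collecting the four steps, we obtain
\[
I+J\le C\cN_0(F)+(C(\eta_0+k^{-1})+o(1))(I+J),
\]
and the lemma follows.
\end{proof}

We now fix $\eta_0<1/10$ as in Lemmas \ref{wall} and \ref{near}, and let the constants depend on it. For $\theta\in(0,1/4)$, put
\[
\cN_1(F)=(1-\theta)\sum_j\|L_jF_j\|^2+\int\cB(F)-\cB_1(F_1)-\cB_2(F_2).
\]

\begin{lem}\label{far}
Let $\theta$ and $1/k$ be small enough, and let $\rho$ be large. If $F\in\sT^2$ is real and supported where $\tau g\ge\eta_0$, then
\[
\sum_j\int(\tau^{-1}+d^{-1})\cE_j(F_j)\le C\cN_1(F).
\]
\end{lem}

\begin{proof}
On the support, $g\asymp\tau^{-1}$, $\ell\asymp1$, $\mu^2\asymp\tau^{-2}+\lambda_0$ and $A\le Cg^2/k$. In particular $G_\tau\le-0.6g^2$ for large $k$. By Lemma \ref{prof}(ii), for a suitable $C_1$ the form
\[
\cC(Z)=\frac{|V|^2}\tau+G''(\dot r,\delta)+\Big(\frac{C_1A}\tau+\frac{6\rho^{-6}}{\tau^4}\Big)\delta^2
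\]
satisfies $0\le\cC(Z)\le C\tau^{-1}\sum_j\cE_j(F_j)$. From \eqref{B} and \eqref{hess},
\begin{equation}\label{Bfar}
\cB(F)=2\cC(Z)+8g\sum_j\psi''(x_j)(D_jF_j)+2\cR+(O(k^{-1})+o(1))\tau^{-1}\sum_j\cE_j(F_j).
\end{equation}
The second and third terms on the right cancel in $\cB-\cB_1-\cB_2$. As $\cC(Z)\ge0$, it suffices to prove, for $U=F_j$, that
\begin{equation}\label{one}
(1-\theta)\|L_jU\|^2-2\int\cC(Z_U)\ge c\int(\tau^{-1}+d^{-1})\cE_j(U),
\end{equation}
where $Z_U=U\pd_j-2D_jU\cdot\nabla_j$. Write $p=\nabla_j\Phi$, $\xi=\xi_j$ and $u=|p|^2/(\frac32|a|^2+\frac12g^2)$. We first prove \eqref{one}, with $2\theta$ in place of $\theta$, in two cases.

Suppose that $u\le1.1$ on the support of $U$. Then $H_j\le-0.05g^2$, so that $-E_j\ge c(\mu^2+\lambda_j)$. Apply \eqref{en} for $L_j$ with $M=\tau^{-1}+d^{-1}=o(\mu^2)$. It gives $\int M\cE_j(U)=o(\|L_jU\|^2)$, which is more than we need.

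Suppose that $u\ge1$ on the support of $U$. Then $|p-g\xi|=|a|\le\sqrt{2/3}\,|p|$ and $|p|\ge g/\sqrt2$. Hence $|\xi|\ge1/10$, and the angle between $p$ and $\xi$ is less than $\pi/3$. By Lemma \ref{psi}(c), we have $\psi''(p)\ge3C_0|\xi||p|^2$, and $p\cdot\nu\le0$ when $x_j\in\pd\cO$. So the boundary term in \eqref{B1} is nonnegative. In \eqref{Bfar} we expand $\psi''(\nabla_jU-pU)$ and integrate the mixed term by parts. This gives
\[
\|L_jU\|^2-2\int\cC(Z_U)\ge\|L_j^*U\|^2+\int8C_0g|\xi|\left(3|p|^2U^2-|\nabla_jU|^2\right)-\frac2d\lambda_jU^2,
\]
up to an error $(O(k^{-1})+o(1))\int\tau^{-1}\cE_j(U)$. Take $M=16C_0g|\xi|+3/d$ in \eqref{en}. Since $E_j\le|p|^2-\lambda_j+o(\mu^2)$,
\[
\|L_j^*U\|^2\ge(L_j^*U,MU)-\|MU\|^2\ge\int M\left(|\nabla_jU|^2+(\lambda_j-|p|^2)U^2-o(1)\cE_j(U)\right).
\]
We add the last two inequalities and use $|p|\asymp\tau^{-1}$ and $d^{-1}\tau^{-2}=o(\tau^{-1}\mu^2)$. This proves \eqref{one} with $\theta=0$. By the upper bound on $\cC$, it then holds with $2\theta$ for small $\theta$.

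In general, take $\zeta_1^2+\zeta_2^2=1$, where the $\zeta_i$ are smooth functions of $u$ subordinate to the two cases. Since $\sum\zeta_i\nabla\zeta_i=0$, we have $\sum_i\cC(Z_{\zeta_iU})\ge\cC(Z_U)$. Since $|[L_j,\zeta_i]U|^2\le C_k\cE_j(U)$,
\[
(1-2\theta)\sum_i\|L_j(\zeta_iU)\|^2\le(1-\theta)\|L_jU\|^2+C_k\int\cE_j(U).
\]
The last integral is absorbed because $d^{-1}\to\infty$.
\end{proof}

We fix $\theta$ and $k$, and from now on the constants may depend on them.

\begin{proof}[Proof of Theorem \ref{carl}]
The forms $\cE$, $\cN_0$ and $\cN_1$ have real coefficients. We extend them to complex $F$ by adding their values on the real and imaginary parts.

Where $\tau g\le5\eta_0$ we have $r<R+1$, and so $\vartheta_1=\vartheta_2=1$. Hence $\cN_0(F)\le C(\cN(F)+\|F\|^2)$. On the other hand, expanding the squares in $\cN$ gives
\[
\cN(F)\ge\sum_j\|\cL_jF_j\|^2+2\,\mathrm{Re}\left[(\cL_1F_1,\cL_2F_2)-(\cL_2^*F_1,\cL_1^*F_2)\right].
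\]
The potentials cancel in the bracket, because $q_1$ commutes with $L_2$ and $q_2$ with $L_1$. By \eqref{B2}, we also get $\cN_1(F)\le\cN(F)+C\|F\|^2$. We set
\[
\cN'=\cN(F)+\int\br^{-4}|F|^2.
\]

Introduce the cutoff functions
\begin{align*}
\zeta_0&=\chi_4(r/d),\\
\zeta_j&=\chi_4(\tau g/\eta_0)\,(1-\chi_1(r/d))\,\chi_4(\psi(x_j)/\eta r),\qquad j=1,2,\\
\zeta_3&=\chi_4(\tau g/\eta_0)\,(1-\chi_1(2\tau g/\eta_0)),\\
\zeta'&=\chi_3(\tau g/\eta_0)\,(1-\chi_2(r/d))\textstyle\prod_j(1-\chi_1(\psi(x_j)/\eta r)),\\
\zeta''&=1-\chi_1(\tau g/\eta_0).
\end{align*}
Each of them satisfies $|\nabla\zeta|\le C/\br$, $|\nabla^2\zeta|\le C/\br^2$ and $|\zeta_\tau|\le C\mu$. At every point, one of $\zeta_0,\zeta_1,\zeta_2,\zeta',\zeta''$ equals $1$. On the supports of the derivatives of $\zeta'$ and $\zeta''$, one of $\zeta_0,\dots,\zeta_3$ equals $1$.

For real $F$ we have
\begin{multline}\label{pair}
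(L_1F_1+L_2F_2,MF_1)-(L_2^*F_1-L_1^*F_2,MF_2)\\
=(L_1F_1,MF_1)+(L_1^*F_2,MF_2)+(F_2,[L_2^*,M]F_1),
\end{multline}
and the same identity with the indices exchanged. Take $M=\zeta_i^2\br^{-2}$, with $0\le i\le3$. By \eqref{en}, for $j=1,2$ and real or complex $F$,
\begin{equation}\label{pair2}
\int M(|\nabla_jF|^2-E_j|F|^2)\le C\cN'+C\Big(\cN'\int M\cE(F)\Big)^{1/2}.
\end{equation}
With \eqref{osc}, this gives
\begin{equation}\label{cacc}
\int M\cE(F)\le C\cN'+C\int MG\tau^{-1}|F|^2.
\end{equation}
For $i=0$, the last integral is absorbed thanks to \eqref{smallr}. For $i=1,2$, Lemma \ref{wall} bounds it by a constant times the left side of \eqref{pair2} with $j=i$. Therefore
\begin{equation}\label{ell}
\int\zeta_i^2\br^{-2}\cE(F)\le C\cN',\qquad i=0,1,2.
\end{equation}

Let $S$ be the sum of the left sides of Lemmas \ref{near} and \ref{far}, applied to $\zeta'F$ and $\zeta''F$ respectively. The commutators with $\zeta'$ and $\zeta''$ are controlled by \eqref{ell}, and by \eqref{cacc} with $i=3$. Thus
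\[
S\le C\cN'+C\int\zeta_3^2\tau^{-2}|F|^2.
\]
On the support of $\zeta_3$ we have $G\ell^{-2}\ge c/\tau$ and $\tau^{-1}\le C\mu$. So the part of the last integral where $\zeta'=1$ or $\zeta''=1$ is $o(S)$, and the rest is at most $C\cN'$ by \eqref{ell}. Hence $S\le C\cN'$. Together with \eqref{ell}, this gives $\int\mu^2\br^{-2}|F|^2\le C\cN'$. Since $\br^{-2}\le d^{-2}=o(\mu^2)$, \eqref{carlest} follows.
\end{proof}

\section{Bisolutions with almost prescribed diagonal values}

Let $P_1=-\pd_t-\Delta_x+q_1(x,t)$ and $P_2=\pd_s-\Delta_y+q_2(y,s)$, so that $\cL_j^*=e^{-\Phi}P_je^\Phi$. We call $W$ a \emph{bisolution} if $e^{-\Phi}W\in L^2(\cX)$ and $(e^{-\Phi}W,\cL_jU)=0$ for all $U\in\sT$ and $j=1,2$. This means that $P_1W=P_2W=0$, with zero Dirichlet data on $\pd\cO$ and no condition on $\pd\omega$.

\begin{prop}\label{solve}
Let $W_0\in C_0^\infty(((\cO\setminus\overline\omega)\times\R)^2)$. There is a bisolution $W$ such that $\|e^{-\Phi}W\|\le\|e^{-\Phi}W_0\|$ and
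\[
\|e^{-\Phi}(W_0-W)\|\le C\sum_j\|e^{-\Phi}\br\,\tau^{1/2}P_jW_0\|.
\]
\end{prop}

\begin{proof}
Consider the operators
\[
\mathsf Tu=(\vartheta_1\cL_1^*u,\vartheta_2\cL_2^*u),\qquad\mathsf SF=\vartheta_2\cL_2^*F_1-\vartheta_1\cL_1^*F_2,
\]
with their maximal domains in $L^2$, defined by duality with $\sT$. They are closed and densely defined. We have $\mathsf S\mathsf T=0$, since $\vartheta_1P_1$ and $\vartheta_2P_2$ act in different variables. To check this, it is enough to test against products $e^\Phi U_1(x,t)U_2(y,s)\in\sT$, which span a dense subspace of $\sT$.

For $F\in\sT^2$ we have $\|\mathsf T^*F\|^2+\|\mathsf SF\|^2=\cN(\vartheta_1F_1,\vartheta_2F_2)$. As $\mu^2\ge1/\tau$, Theorem \ref{carl} gives
\begin{equation}\label{hor}
\sum_j\|\br^{-1}\tau^{-1/2}\vartheta_jF_j\|\le C(\|\mathsf T^*F\|+\|\mathsf SF\|).
\end{equation}
By Lemma \ref{dens}, this holds for all $F\in\Dom\mathsf T^*\cap\Dom\mathsf S$.

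Let $e^{-\Phi}W$ be the orthogonal projection of $e^{-\Phi}W_0$ on $\ker\mathsf T$. Then $u=e^{-\Phi}(W_0-W)$ lies in the closure of the range of $\mathsf T^*$. Every element of this range can be written $\mathsf T^*F$, with $F$ in the closure of the range of $\mathsf T$, so that $\mathsf SF=0$. For such $F$, \eqref{hor} yields
\[
|(u,\mathsf T^*F)|=\Big|\sum_j(e^{-\Phi}P_jW_0,\vartheta_jF_j)\Big|\le C\|\mathsf T^*F\|\sum_j\|e^{-\Phi}\br\,\tau^{1/2}P_jW_0\|.
\]
This is the required bound on $\|u\|$.
\end{proof}

Let $\cG_j(x,t;y,s)$ be the Dirichlet Green kernel of $\pd_t-\Delta+q_j$ in $\cO\times\R$, and let $\cH$ be the heat kernel of $\R^n$. Duhamel's series gives $|\cG_j|\le e^{mT}\cH(x-y,t-s)$. Fix a smooth $\chi_*$, equal to $0$ in $B_2$ and to $1$ outside $B_3$. The coefficients of $\mathsf C=[\Delta,\chi_*]$ are supported in $\mathcal A=\overline{B_3}\setminus B_2$.

For $x\in\mathcal A$ and $x'\in\overline\Omega$ we have $|x-x'|\ge7b$, and interior estimates for the heat equation give
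\begin{equation}\label{gauss}
|\mathsf C_x\cG_1(x,t;x',t')|+|\mathsf C_x\cG_2(x',t;x,t')|\le Ce^{-|x-x'|^2/5(t-t')},\qquad t>t'.
\end{equation}
If $u$ vanishes on $\pd\cO$ and decays as $t\to\infty$, Green's formula for $\chi_*u$ reads
\begin{equation}\label{green}
u(x',t')=\int_{\cO\times(t',\infty)}\left[\chi_*\cG_1(\cdot;x',t')P_1u+\mathsf C_x\cG_1(\cdot;x',t')\,u\right]dxdt,\qquad x'\in\Omega.
\end{equation}
A bisolution decays exponentially in $L^2$ as $t-s\to\infty$, because of the term $-\lambda_0\tau$ in $\Phi$. So we may apply \eqref{green}, and then its analogue in $(y,s)$. For $x',y'\in\Omega$, we find
\begin{equation}\label{rep}
W(x',t',y',s')=\int\mathsf C_x\cG_1(x,t;x',t')\,\mathsf C_y\cG_2(y',s';y,s)\,W(x,t,y,s)\,dxdtdyds.
\end{equation}
In particular $W$ is continuous there, and $W^\sharp(x,t)=W(x,t,x,t)$ is well defined in $Q$.

\begin{lem}\label{data}
Let $\gamma=\|\Lambda_{q_1}^0-\Lambda_{q_2}^0\|$. Every bisolution satisfies
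\[
\Big|\int_Q(q_1-q_2)W^\sharp\Big|\le e^{C\rho}\big(\gamma^{1/2}+e^{-\rho^2}\big)\|e^{-\Phi}W\|.
\]
\end{lem}

\begin{proof}
By \eqref{rep}, the integral equals $\int KW$, where
\[
K(x,t,y,s)=\int_Q(q_1-q_2)uv,\qquad u=\mathsf C_y\cG_2(\cdot;y,s),\quad v=\mathsf C_x\cG_1(x,t;\cdot).
\]
The kernel $K$ vanishes unless $x,y\in\mathcal A$, $s<t$, $s<T$ and $t>0$. By \eqref{gauss}, $|K|^{1/2}\le Ce^{-4.9b^2/\tau}$.

On the support of $K$ we have $|z|^2/8\le4.5b^2$, $\tau\ge\rho^{-3}$ and $r\le R-1$. The last inequality gives $G\le C\min(\rho^2\tau^{1+\eps},1/\tau)\le C\rho$. Hence
\[
e^\Phi|K|\le e^{C\rho-\tau}|K|^{1/2}\exp\Big(-\int_{t-\tau}^t(\lambda-\lambda_0)\Big).
\]

If $0\le s<t\le T$, then $u$ and $v$ are admissible in \eqref{aless}. Their traces are bounded and vanish outside $\Sigma_0$. Thus $|K|\le C\gamma$.

If $s<0$ or $t>T$, the integral in the exponential is at least $\rho^5\min(\tau,d)$. For large $\rho$ we have $4.9b^2/\tau+\rho^5\min(\tau,d)\ge\rho^2$.

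As $e^{-\tau}$ is square integrable on the support of $K$, we get $\|e^\Phi K\|\le e^{C\rho}(\gamma^{1/2}+e^{-\rho^2})$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Fix a neighborhood $\cU'\Subset\cU$ of $x_0$, and put $h_0=\rho^{-2/3+5\eps}$.

\begin{prop}\label{approx}
Let $h\ge h_0$, and let $\varphi$ satisfy $\|\varphi\|_{H^1(\R^{n+1})}\le1$. Suppose that $\varphi$ is supported where
\[
x\in\cU'\cap\cO,\qquad h\le\dist(x,\pd\cO)\le4h,\qquad h_0\le t\le T-h_0.
\]
Then there is a bisolution $W$ with $\|e^{-\Phi}W\|\le C$ and $\|W^\sharp-\varphi\|_{L^1(Q)}\le C\rho^{-1+6\eps}$.
\end{prop}

\begin{proof}
We may assume $h\le\mathrm{diam}\,\cO$. Put $\tau_h=\rho^{-2+4\eps}/h$. Let $\varphi_*$ be the mollification of $\varphi$ at the scale $\rho^\eps\tau_h^{1/2}=o(h_0)$. The supports have measure $O(h)$, so
\begin{equation}\label{moll}
\|\varphi_*-\varphi\|_{L^1}\le Ch^{1/2}\rho^\eps\tau_h^{1/2}=C\rho^{-1+3\eps}.
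\end{equation}
Fix an integer $N\ge1/\eps$. Then $\tau_h^i\Delta^i\varphi_*$ is bounded in $H^1$ for $i\le N$, and $\tau_h^N\Delta^{N+1}\varphi_*$ is bounded in $L^2$. For a small fixed $c_2>0$, define
\[
W_0=\chi_1\Big(\frac{|z|}{c_2h}\Big)\chi_1\Big(\frac{|\tau|}{\tau_h}\Big)\sum_{i=0}^N\frac{(s-t)^i}{4^ii!}(\Delta^i\varphi_*)\Big(\frac{x+y}2,t\Big).
\]
Then $W_0^\sharp=\varphi_*$. When $\pd_s-\Delta_y$ is applied to the sum, only a term in $(s-t)^N\Delta^{N+1}\varphi_*$ remains. The operator $-\pd_t-\Delta_x$ leaves, in addition, the terms in $(s-t)^i\Delta^i\pd_t\varphi_*$. Consequently, on $\cX$,
\begin{equation}\label{src}
|W_0|+|P_1W_0|+|P_2W_0|\le(1+\rho^2\mathbf 1_{\mathcal Z})\,\Theta\Big(\frac{x+y}2,t\Big),
\end{equation}
where $\|\Theta\|_{L^1}+\|\Theta\|_{L^2}\le C$ and $\mathcal Z=\{|z|\ge c_2h\}\cup\{\tau\ge\tau_h\}$.

On the support of $W_0$ we have $r\asymp h$ and $\int_{t-\tau}^t\lambda\le4\lambda_0\tau_h=o(1)$. So there
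\[
e^{-2\Phi}\le C\tau^{-n/2}e^{-|z|^2/4\tau-2G}.
\]
Distinguishing the cases $w\ge r/2$ and $w\le r/2$, we see that $G\ge\min(\rho^2\tau^{1+\eps}f(r/2),r^2/8\kappa\tau)$. Also, $h^2/\tau_h\ge\rho^\eps$ and $\rho^2\tau_h^{1+\eps}h^{1+2\eps}\ge\rho^\eps$. It follows that $|z|^2/8\tau+2G\ge c\rho^\eps$ on the part of the support lying in $\mathcal Z$. This absorbs the factor $\rho^2$ in \eqref{src}.

Integrating in $z$, and then over $0<\tau<2\tau_h$, we get $\|e^{-\Phi}W_0\|\le C$ and $\|e^{-\Phi}\br\,\tau^{1/2}P_jW_0\|\le Ch\tau_h$. Proposition \ref{solve} provides a bisolution $W=W_0-U$ with $\|e^{-\Phi}W\|\le C$ and
\begin{equation}\label{U}
\|e^{-\Phi}U\|\le Ch\tau_h=C\rho^{-2+4\eps}.
\end{equation}

It remains to estimate $U^\sharp$. For almost every $(y,s)\in Q$, apply \eqref{green} to $\chi_1(\rho^2(t-s))U(\cdot,y,s)$ at the point $(x',t')=(y,s)$. Since $P_1U=P_1W_0$,
\[
\|U^\sharp\|_{L^1(Q)}\le C\int_{\mathcal Y}\cH|P_1W_0|+\left(\rho^2\mathbf 1_{t-s\ge\rho^{-2}}\cH+|\mathsf C_x\cG_1|\right)|U|,
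\]
where $\cH=\cH(z,t-s)$ and $\mathcal Y=\{(y,s)\in Q,\ x\in\cO\setminus B_2,\ 0<t-s<2\rho^{-2}\}$.

On $\mathcal Y\cap\mathcal Z$ we have $|z|\ge c_2h$, so $\cH$ is smaller there than any power of $\rho^{-1}$. By \eqref{src}, the first term therefore contributes $O(\rho^{-2})$. On $\mathcal Y$ we have $r\le R-1$, hence $G\le C$ and
\[
e^{2\Phi}\le C\tau^{n/2-2\eps}e^{|z|^2/4(t-s)}.
\]
Thus $e^{2\Phi}\cH^2\le C\rho^{4\eps}\cH$ for $t-s\ge\rho^{-2}$, and $e^\Phi\mathsf C_x\cG_1$ is bounded by \eqref{gauss}. By the Cauchy--Schwarz inequality and \eqref{U},
\[
\|U^\sharp\|_{L^1(Q)}\le C\rho^{-2}+C\rho^{1+2\eps}\|e^{-\Phi}U\|\le C\rho^{-1+6\eps}.
\]
Together with \eqref{moll}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose $\eps\in(0,1/20)$ with $1-8\eps\ge\alpha$. Cover $\overline\Omega$ by finitely many neighborhoods $\cU'$, each with its own weight, and fix a subordinate partition of unity.

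Let $\varphi\in H_0^1(Q)$ have norm one, and extend it by zero. We cut it by this partition, by a Lipschitz dyadic partition in $\dist(x,\pd\cO)$, and by a cutoff in $t$ at distance $h_0$ from $0$ and $T$. Hardy's inequality in $\cO\times(0,T)$ shows that $\varphi$, divided by the distance to the boundary of this cylinder, is bounded in $L^2$. Hence all the pieces are uniformly bounded in $H^1$.

In this way $\varphi$ is the sum of $O(\ln\rho)$ bounded multiples of functions to which Proposition \ref{approx} applies, and of a remainder supported within distance $Ch_0$ of the boundary of the cylinder. By Hardy's inequality again, the remainder has $L^1$ norm at most $Ch_0^{3/2}\le C\rho^{-1+8\eps}$.

We apply Proposition \ref{approx} and Lemma \ref{data} to each piece, and use $|q_1-q_2|\le2m$. For $\rho\ge\rho_0$, this gives
\[
\Big|\int_Q(q_1-q_2)\varphi\Big|\le C\rho^{-1+8\eps}+C\ln\rho\left(\rho^{-1+6\eps}+e^{C\rho}\big(\gamma^{1/2}+e^{-\rho^2}\big)\right).
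\]
Taking the supremum over $\varphi$, we obtain
\[
\|q_1-q_2\|_{H^{-1}(Q)}\le C\big(\rho^{-\alpha}+e^{C_2\rho}\gamma^{1/2}\big),\qquad\rho\ge\rho_0.
\]
If $\gamma=0$, let $\rho\to\infty$. If $0<\gamma\le e^{-4C_2\rho_0}$, the choice $\rho=|\ln\gamma|/4C_2$ gives \eqref{stab}. For larger $\gamma$, \eqref{stab} follows from the a priori bound on the potentials. \qed

\section{Proof of Theorem \ref{opt}}

(i) We adapt Mandache's example for the elliptic problem \cite{Ma}. Assume that a closed ball $B$ centered at $0$ lies in $\Omega$, and let $\theta$ be the polar angle in the plane $(x^1,x^2)$. Take $q=q_j=m\chi e^{ij\theta}$. Here $0\le\chi\le1$ is smooth, nonzero, independent of $\theta$, and supported in $B$ away from the axis. Testing against $\overline{q}\sin(\pi t/T)$ gives $\|q\|_{H^{-1}(Q)}\ge c/j$.

Let $u,v$ be as in \eqref{aless}, with $q_2=q$, $q_1=0$ and traces of norm one in $H^{-\frac12,-\frac14}(\Sigma)$. Denote again by $\cH$ the convolution with the heat kernel, acting on $L^2(\R^n\times(0,T))$. The function $u_0=u+\cH(qu)$ solves the heat equation in $Q$ with zero initial value. Moreover $qu=\mathsf Ku_0$, where
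\[
\mathsf K=\sum_{i\ge0}q(-\cH q)^i,\qquad\|\mathsf K\|\le me^{mT}.
\]
The operator $\mathsf K$ raises angular frequencies by at least $j$. If $\Pi$ is the projection on the angular frequencies of modulus less than $j/2$, it follows that $\int(\mathsf K\Pi u_0)\,\Pi v=0$.

The functions $u_0$ and $v$ are bounded in $L^2(Q)$. Extended by zero for $t<0$ and $t>T$ respectively, they solve the forward and backward heat equations. By interior analyticity, they extend holomorphically in $x$ to a fixed complex neighborhood of $B$, with bounds uniform in $t\in(0,T)$ and $j$. Hence $(1-\Pi)u_0$ and $(1-\Pi)v$ are $O(e^{-cj})$ in $L^2(B\times(0,T))$. Therefore $|\int_Qquv|\le Ce^{-cj}$, and \eqref{aless} gives the claim.

\smallskip
(ii) We identify the cube $[-m,m]^{8j}$ with the set of functions $q(x^1)$ which are bounded by $m$, vanish outside $(-1,1)$, and are constant on each of $8j$ equal subintervals. Let $Y_q(\zeta)$ be the transfer matrix, from $-1$ to $1$, of the equation $-y''+(q+\zeta)y=0$. It is entire in $\zeta$, real for real $\zeta$, and bounded by $Ce^{C|\zeta|^{1/2}}$.

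The first $j$ Taylor coefficients of $Y_q-Y_{-q}$ at $0$ define an odd continuous map from the cube into $\R^{4j}$. The $4j$-skeleton of the cube is $(4j-1)$-connected, and $q\mapsto-q$ acts freely on it. By the Borsuk--Ulam theorem \cite[Proposition 5.3.2]{Mat}, any odd continuous map from such a space into $\R^{4j}$ has a zero. Let $q=q_j$ be one.

On at least half of the subintervals we have $|q|=m$. Testing against a sum of bumps with the corresponding signs gives $\|q\|_{H^{-1}(Q)}\ge c/j$. Schwarz's lemma in the disc $|\zeta|\le j^2$ gives, for some $c_3>0$,
\[
|Y_q(\zeta)-Y_{-q}(\zeta)|\le Ce^{-j}\qquad\text{for }|\zeta|\le c_3j^2.
\]

Let $u,v$ be as in \eqref{aless}, with $q_2=q$, $q_1=-q$ and traces of norm one in $L^2(\Sigma_0)$. Extend the traces by zero and solve for all times. Then $e^{-(m+1)t}u$ and $e^{(m+1)t}v$ are bounded in $L^2(\Omega\times\R)$. In the cylinder, take their Fourier transforms in $t$ and expand them in the Dirichlet eigenfunctions of $\Omega'$.

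By Plancherel's formula, $\int_Qquv$ is a superposition of integrals $\int_{-1}^1q\hat u\hat v\,dx^1$. In each of them, $\hat u$ and $\hat v$ solve the above ordinary differential equation on $(-2,2)$, with the potentials $q$ and $-q$ and the same $\zeta$, where $\mathrm{Re}\,\zeta\ge m+1$. We claim that
\[
\Big|\int_{-1}^1q\hat u\hat v\,dx^1\Big|\le Ce^{-cj}\|\hat u\|_{L^2(-2,2)}\|\hat v\|_{L^2(-2,2)}.
\]

Suppose that $|\zeta|\le c_3j^2$. Twice the integral equals $[\hat u'\hat v-\hat u\hat v']_{-1}^1$. As transfer matrices have determinant one, this is bounded by $C|Y_q-Y_{-q}|$ times the sizes of the Cauchy data of $\hat u$ at $-1$ and of $\hat v$ at $1$. These are at most $C(1+|\zeta|)$ times the corresponding $L^2$ norms, and the claim follows.

Suppose that $|\zeta|\ge c_3j^2$. The energy estimate with an exponential weight gives $\|\hat u\|_{L^2(-1,1)}\le Ce^{-c|\zeta|^{1/2}}\|\hat u\|_{L^2(-2,2)}$, and the claim follows again.

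Summing over the frequencies, we obtain $|\int_Qquv|\le Ce^{-cj}$. By \eqref{aless}, this completes the proof. \qed

\appendix

\section{The commutator identities}

We prove \eqref{B1} and \eqref{B2}. With $D_i^+=\nabla_i+\nabla_i\Phi$, we have $L_i^*=-\pd_i-\pd_i\Phi-(D_i^+)^2$. Let $\mathsf a$ and $\mathsf b$ be the components of $D_i^+$ and $D_j$ along two space coordinates, which we label $a$ and $b$. From $[\mathsf a,\mathsf b]=-2\Phi_{ab}$ we get the operator identity
\[
[\mathsf a^2,\mathsf b^2]=-8\,\mathsf a\,\Phi_{ab}\,\mathsf b-4\,\mathsf a\,\Phi_{abb}+4\Phi_{aab}\,\mathsf b-8\Phi_{ab}^2+2\Phi_{aabb}.
\]
Likewise,
\begin{multline*}
[L_i^*,L_j]=2\pd_i\pd_j\Phi-4(\nabla_j\pd_i\Phi)\cdot D_j+4D_i^+\cdot(\nabla_i\pd_j\Phi)\\
-2\Delta_j\pd_i\Phi-2\Delta_i\pd_j\Phi+\sum_{a,b}[\mathsf a^2,\mathsf b^2].
\end{multline*}
Apply this operator to $F_j$ and take the scalar product with $F_i$. Move each leading factor $D_i^+$ onto $F_i$, where it becomes $-D_i$. No boundary term arises, since $F_i$ vanishes on the boundary. The sum over $i,j$ is then $\int\cB(F)$, and the terms with $i=j$ give $\int\cB_j(F_j)$.

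Both sides of \eqref{B2} are continuous in the norm of $\sT$. So we may assume that the $F_j$ are sums of products of functions of $(x,t)$ and of $(y,s)$. Then $L_1F_1$ vanishes for $y\in\pd\cO$, and $L_2^*F_1$ vanishes for $x\in\pd\cO$. Hence the left side of \eqref{B2} equals $2([L_2^*,L_1]F_1,F_2)$, which proves \eqref{B2}.

For \eqref{B1}, write $L_j=S+K$ and $L_j^*=S-K$, where $S=-\Delta_j-E_j$ and $K=\pd_j+2\nabla_j\Phi\cdot\nabla_j+\Delta_j\Phi$. Then $\|L_jU\|^2-\|L_j^*U\|^2=4(SU,KU)$. Integration by parts produces the form of $[L_j^*,L_j]$ computed above. The only boundary term comes from Rellich's identity for $4(-\Delta_jU,2\nabla_j\Phi\cdot\nabla_jU)$, and it is the one displayed in \eqref{B1}.

\section{A density lemma}

\begin{lem}\label{dens}
The space $\sT^2$ is dense in $\Dom\mathsf T^*\cap\Dom\mathsf S$ for the graph norm.
\end{lem}

\begin{proof}
In this proof $\rho$ is fixed, and the constants may depend on it. Let $F$ belong to both domains. Since $\sT\subset\Dom\mathsf T$, $F$ is a weak solution of the system
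\[
\sum_j\cL_j\vartheta_jF_j=\mathsf T^*F,\qquad\vartheta_2\cL_2^*F_1-\vartheta_1\cL_1^*F_2=\mathsf SF.
\]

We first check local regularity. The Dirichlet realizations $p_j$ of $1+\pd_j-\Delta_j$ in $L^2((\cO\times\R)^2)$ are commuting normal operators. Let $\mathscr H^i$ be the scale of spaces defined by $(|p_1|+|p_2|)^{i/2}$. When the $\vartheta_j$ are frozen, the principal part of the system is
\[
\begin{pmatrix}\vartheta_1p_1&\vartheta_2p_2\\ \vartheta_2p_2^*&-\vartheta_1p_1^*\end{pmatrix}.
\]
This is a unitary operator times $(\vartheta_1^2|p_1|^2+\vartheta_2^2|p_2|^2)^{1/2}$, so it is an isomorphism from $\mathscr H^i$ onto $\mathscr H^{i-2}$. The remaining terms, and the commutators with cutoffs, map $L^2$ into $\mathscr H^{-1}$ and $\mathscr H^1$ into $L^2$. The usual freezing argument then shows that $F$ is locally in $\mathscr H^1$, and next in $\mathscr H^2$. In other words, $\zeta F\in\sT^2$ for every smooth $\zeta$ with compact support in $\cX$.

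For small $h>0$, take
\[
\zeta=\chi_1(h|(t,s)|)\,(1-\chi_1(\tau/h))\prod_j(1-\chi_1(\vartheta_j/h)).
\]
Uniformly in $h$, we have
\[
\vartheta_j|\nabla_j\zeta|^2+\vartheta_j|\Delta_j\zeta|+|\nabla_j\vartheta_j|^2/\vartheta_j\le C,\qquad|\pd_j\zeta|+|\nabla\Phi|\le C(1+\tau^{-1}).
\]
Because of the term $\rho^{-6}\tau^{-2}$ in $\Phi$, we also have $-E_j\ge c\tau^{-3}-C$.

As in \eqref{pair}, pair the system with $\zeta^2(F_1,-F_2)$ and with $\zeta^2(F_2,F_1)$, and add the real parts. Integrating by parts and using the Cauchy--Schwarz inequality, we obtain
\[
\sum_j\int\zeta^2\vartheta_j\left(|\nabla_jF|^2+\tau^{-3}|F|^2\right)\le C\left(\|F\|^2+\|\mathsf T^*F\|^2+\|\mathsf SF\|^2\right).
\]
Letting $h\to0$, we see that the function $|F|+\sum_j\vartheta_j^{1/2}(|\nabla_jF|+|F|/\tau)$ belongs to $L^2$. Up to a constant it dominates $[\mathsf T^*,\zeta]F$ and $[\mathsf S,\zeta]F$, which tend to zero pointwise. By dominated convergence, $\zeta F\to F$ in the graph norm.
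\end{proof}

\end{document}
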